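\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Quasi-linear equations in Hilbert spaces beyond shocks]{Quasi-linear equations in Hilbert spaces beyond shocks: global solutions and the small noise limit}
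\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quasi-linear Kolmogorov equation of a stochastic PDE whose drift and non-degenerate noise depend on the conditional expectation of a functional of the final state. The time horizon and the size of the nonlinearity are arbitrary, and no trace-class condition is imposed on the noise. We prove that, as the noise vanishes, the solutions converge to the solution of a first order equation whose shocks obey a Rankine--Hugoniot condition determined by the noise. When the covariance depends only on the unknown, we also prove global well-posedness at every fixed noise intensity. Both results hold outside a shock set, which is negligible for all but countably many vertical translates of any initial datum. Large deviation asymptotics follow for the paths that spend no time on this set.
\end{abstract}

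\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space and let $A$ generate a semigroup in $H$. Given a bounded function $g:H\to\R$, a horizon $t>0$ and $\e\in(0,1]$, consider the stochastic PDE
\begin{equation}\label{spde}
\left\{\begin{array}{l}
dX(s)=[AX(s)+b(X(s),Y(s))]\,ds+\sqrt\e\,\sigma(X(s),Y(s))\,dW_s,\qquad X(0)=x,\\[6pt]
Y(s)=\E\,(g(X(t))\,|\,\mathcal F_s),\qquad s\in[0,t],
\end{array}\right.
\end{equation}
driven by a cylindrical Wiener process $W$. The system is formally decoupled by the relation $Y(s)=u(t-s,X(s))$, where, with $a=\sigma\sigma^\star$,
\begin{equation}\label{pde}
\partial_tu=\frac\e2\Tr[a(x,u)D^2u]+\ip{Ax+b(x,u)}{Du},\qquad u(0,\cdot)=g.
\end{equation}

For $H=\R^d$ and $b=b(x)$, these are the nonlinear random perturbations of Freidlin and Koralov \cite{FK}. In finite dimension, uniform ellipticity makes both problems well posed on every time interval, whatever the size of the nonlinearity \cite{LSU,De}. Cerrai, Guatteri and Tessitore \cite{CGT1} started the corresponding theory for PDEs. They constructed classical solutions of \eqref{pde}, and proved a large deviation principle, when $b=b(x)$ and the covariance has the form $Q+\delta f(x,u)$, with $f$ of trace class and $\delta$ small. In \cite{CGT2} they solved \eqref{spde} for reaction-diffusion equations with non-Lipschitz reaction and possibly degenerate noise. There the drift is again independent of $Y$, and $\e$ has to lie below a threshold depending on the horizon.

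The introduction of \cite{CGT1} raises two further questions. Which notion of solution should replace the classical one? Can small noise asymptotics be obtained for more general coupled systems? As far as we know, the existing answers to the second question either work under assumptions that keep the limit regular, as in \cite{CGZ}, or concern finite dimensional viscous conservation laws \cite{Kr,DF}.

\medskip

Both questions lead to shocks. If $b$ depends on $u$, the formal limit of \eqref{pde} as $\e\downarrow0$ is of Burgers type. For fixed $\e$, large dimension plays the role of small viscosity. Indeed, if $a=a(u)$ is scalar and $u=U(t,r)$, with $r=|x|^2/n$ and $x\in\R^n$, then
\[\tfrac12\,a(u)\Delta u=a(U)\Big(\partial_rU+\frac{2r}n\,\partial_r^2U\Big).\]
The usual tools for shocks are missing. There is no Lebesgue measure on $H$, and already in $\R^2$ equation \eqref{pde} is in general not a conservation law.

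In this paper we develop a theory that does not use any regularity of the limiting solutions. We assume that $A$ is self-adjoint, that $a$ is uniformly elliptic and that the coefficients are bounded and Lipschitz continuous. Reaction-diffusion equations on an interval, with multiplicative space-time white noise, are included. We obtain two main results.

First, we determine the limit of \eqref{pde} as $\e\downarrow0$, for all times. It solves
\begin{equation}\label{lim}
\partial_tu=\ip{Ax+b(x,u)}{Du},\qquad u(0,\cdot)=g,
\end{equation}
in a sense that remembers the noise. A shock $\{\varphi=0\}$ between two values $k<l$ moves according to the law $\partial_t\varphi=\ip{Ax}{D\varphi}+\cH(x,D\varphi;k,l)$, where
\begin{equation}\label{ham}
\cH(x,p;k,l)=\int_k^l\frac{\ip{b(x,v)}p}{\ip{a(x,v)p}p}\,dv\ \bigg/\int_k^l\frac{dv}{\ip{a(x,v)p}p}.
\end{equation}
To our knowledge, the existence of this limit is new even for $H=\R^2$.

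Second, when $\sigma=\sigma(u)$ we prove that \eqref{pde} is globally well posed for each fixed $\e$. This means that the whole sequence of Galerkin approximations converges and that the limit depends continuously on $g$. The variable part of $a$ need not be small, or even compact.

In both cases the conclusion holds outside a shock set. For any given measure on space-time and any $g$, the shock set of $g+c$ is a null set for all but countably many $c\in\R$. We also construct solutions of \eqref{spde} associated with these functions, and we prove large deviation asymptotics along every path that spends no time on the shock set.

\medskip

The proofs rest on one observation. If two solutions are compared at nearby points where they take the \emph{same value}, the dependence of the coefficients on $u$ disappears. One can therefore estimate the distance between their graphs, instead of their difference. At $\e=0$ the two graphs touch along a vertical segment $[k,l]$, and the same average \eqref{ham} appears in both inequalities. At $\e>0$ the equation is not geometric, and the normal variances of the two solutions have to be matched by a change of time. The main point is then to bound the speed of the graphs at a contact point, uniformly in the dimension.

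Several ingredients come from earlier work. Avoidance of graphs, and uniqueness for all but countably many levels, are basic ideas in the theory of mean curvature flow \cite{Il}. Our notion of solution for \eqref{lim} is modelled on the proper viscosity solutions of Giga \cite{Gi}, who proved a comparison principle for first order equations with shocks in $\R^d$. Brenier \cite{Br} found contraction estimates for monotone families of entropy solutions. It is well known that non-conservative jump conditions can depend on the regularization, see \cite{DLM}. We also use relaxed limits \cite{BP}, travelling waves as test functions \cite{BSS}, and the weak norms and high frequency penalizations of \cite{CL,Sw}.

Some questions remain open. The result at fixed $\e$, unlike all the others, requires $\sigma$ to be independent of $x$. We do not know whether the shock set can have interior points for exceptional data, and we do not compute the cost of travelling along a shock. We do not claim uniqueness in law for \eqref{spde}.

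\section{Notations and preliminaries}\label{sec2}

We write $|\cdot|$ for the norm of $H$. The space of bounded and uniformly continuous real functions on $H$ is denoted by $C_b(H)$, and its sup-norm by $\|\cdot\|_0$.

\subsection{Weak norms}
Let $A$ be self-adjoint, with an orthonormal basis of eigenvectors $Ae_i=-\alpha_ie_i$, where $0\le\alpha_1\le\alpha_2\le\cdots$ and
\begin{equation}\label{eig}
\sum_i(1+\alpha_i)^{-\vartheta}<\infty\qquad\text{for some }\vartheta\in(0,1).
\end{equation}
We denote by $P_n$ the projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$. If $H$ is finite dimensional, then $P_n=I$ for large $n$. For $\mu\ge1$ we set
\begin{gather*}
R_\mu=(\mu-A)^{-1},\qquad B=R_1,\qquad |x|_{-1}=|B^{1/2}x|,\qquad |x|_1=|B^{-1/2}x|,\\
V_\mu(x)=\ip{R_\mu x}x,\qquad E_\mu(x)=-\ip{AR_\mu x}x.
\end{gather*}
Notice that $AB=B-I$, that $B$ is of trace class and that $\Tr R_\mu\to0$ as $\mu\to\infty$.

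The following relations are checked one coordinate at a time. First,
\begin{equation}\label{V}
\begin{gathered}
|x|^2=\mu V_\mu(x)+E_\mu(x),\qquad \mu^{-1}|x|_{-1}^2\le V_\mu(x)\le|x|_{-1}^2,\\
\mu|R_\mu x|^2\le V_\mu(x),\qquad |R_\mu x|_1^2\le V_\mu(x).
\end{gathered}
\end{equation}
If $\alpha_i\ge\mu$ for every $i>n$, then
\begin{equation}\label{tail}
|x-P_nx|^2\le2E_\mu(x),\qquad |x-P_nx|_{-1}^2\le2V_\mu(x).
\end{equation}
For $\tau\in(0,1]$ and $t,s\ge t_0>0$,
\begin{equation}\label{smooth}
|e^{\tau A}x|_{-1}\le\tau^{-1/2}|Bx|,\qquad |e^{tA}x-e^{sA}y|\le c(t_0)\big(|x-y|_{-1}+|t-s|\,|y|_{-1}\big).
\end{equation}
Finally, if $\tau\mu\ge1$, then $(\tau\alpha)\wedge1\le2\tau\mu\,\alpha/(\mu+\alpha)$ for all $\alpha\ge0$. Since $1-e^{-r}\le r\wedge1$ and $|e^{-r}-1+r|\le r(r\wedge1)$ for $r\ge0$, this gives
\begin{equation}\label{flow}
|e^{\tau A}x-x|_{-1}^2\le2\tau^2\mu E_\mu(x),\qquad |B(e^{\tau A}x-x)-\tau ABx|^2\le2\tau^3\mu E_\mu(x).
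\end{equation}

\subsection{Stochastic convolutions}

\begin{Lemma}\label{conv}
Let $\Gamma(s)=\int_0^se^{(s-r)A}\Phi(r)\,dW_r$, where $\Phi$ is progressively measurable and $\|\Phi\|_{\mathcal L(H)}\le\Lambda$. For every $q\ge2$ and $\tau\le1$,
\[\E|\Gamma(\tau)|_{-1}^q\le c_q\tau^{q/2},\qquad \E|\Gamma(\tau)|^q\le c_q\tau^{q(1-\vartheta)/2}.\]
For every $t>0$ there is a compact set $\mathcal K\subset C([0,t];H)$ such that $\PP(\Gamma\notin R\,\mathcal K)\le c\,e^{-R^2/c}$ for all $R>0$. The constants and $\mathcal K$ depend on $\Phi$ only through $\Lambda$.
\end{Lemma}

\begin{proof}
By \eqref{eig}, $\|e^{\tau A}\|^2_{\mathcal L_2(H)}\le c\tau^{-\vartheta}$ for bounded $\tau$. The moment bounds then follow from the Burkholder inequality.

Fix $0<\kappa<(1-\vartheta)/2$ and $q>1/\kappa$. By the factorization formula, $\Gamma$ is the image of $Z(s)=\int_0^s(s-r)^{-\kappa}e^{(s-r)A}\Phi(r)\,dW_r$ under a compact linear map from $L^q(0,t;H)$ to $C([0,t];H)$, see \cite[Section 5.3 and Proposition 8.4]{DPZ}. The Burkholder inequality gives $\E\|Z\|_{L^q}^m\le(c\sqrt m)^m$ for $m\ge q$. Hence $\|Z\|_{L^q}$ has Gaussian tails.
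\end{proof}

\section{Assumptions and main results}

\subsection{Assumptions}
The following conditions are in force throughout the paper.

\begin{Hypothesis}
The operator $A$ is self-adjoint and non-positive, and satisfies \eqref{eig}.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The mapping $\sigma:H\times\R\to\mathcal L(H)$ is strongly continuous. There are $\Lambda,L\ge1$ such that, for all $x,y\in H$, $v,w\in\R$ and $p\in D(B^{-1/2})$,
\[\Lambda^{-1}|p|\le|\sigma^\star(x,v)p|\le\Lambda|p|,\qquad |\sigma^\star(x,v)p-\sigma^\star(y,w)p|\le L\big(|x-y|+|v-w|\big)|p|_1.\]
\end{Hypothesis}

\begin{Hypothesis}
The mapping $b:H\times\R\to H$ is bounded, and \[|b(x,v)-b(y,w)|\le L(|x-y|+|v-w|).\]
\end{Hypothesis}

By density, $\sigma^\star$ is strongly continuous, and hence so are $a$ and $a^{-1}$.

\begin{Remark}
Any bounded, uniformly elliptic $\sigma$ that is Lipschitz continuous in the operator norm satisfies Hypothesis \ref{H2}. So do Nemytskii coefficients. Take $H=L^2(0,1)$, let $A$ be the Dirichlet Laplacian and set
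\[[\sigma(x,v)p](\xi)=\mathfrak s(\xi,x(\xi),v)\,p(\xi),\qquad b(x,v)(\xi)=\mathfrak f(\xi,x(\xi),v).\]
Since $|p|_{L^\infty}\le c|p|_1$, all the hypotheses hold if $\mathfrak s$ and $\mathfrak f$ are bounded and Lipschitz continuous and $\inf\mathfrak s>0$.
\end{Remark}

\subsection{Main results}
Let $g\in C_b(H)$. By a \emph{Galerkin solution} $u^g_{\e,n}$ we mean a bounded continuous function of $(t,P_nx)$, of class $C^{1,2}$ for $t>0$, which satisfies \eqref{pde} at all $x\in H_n$.

Such functions exist by the finite dimensional theory. The substitution $x=e^{-tA}\xi$ in $H_n$ removes the linear drift. On bounded time intervals, it leaves a uniformly parabolic equation with bounded Lipschitz coefficients. This has a classical solution when the coefficients and the datum are smooth \cite[Chapter V]{LSU}. The general case follows by mollification, from the interior Krylov--Safonov and Schauder estimates and from \eqref{init} below. We fix one Galerkin solution for each $(g,\e,n)$. Our results hold for any such choice.

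For $\e\in(0,1]$ and $(t,x)\in(0,\infty)\times H$ we define
\[\ou^g_\e(t,x)=\limsup u^g_{\e,n}(s,y),\qquad \uu^g_\e(t,x)=\liminf u^g_{\e,n}(s,y),\]
where the limits are taken jointly as $n\to\infty$, $s\to t$ and $|y-x|_{-1}\to0$. The functions $\ou^g_0$ and $\uu^g_0$ are defined in the same way, with $\e\downarrow0$ added to the joint limit. No relation between $\e$ and $n$ is imposed. The upper limits are upper semicontinuous for the norm $|\cdot|_{-1}$, and the lower limits are lower semicontinuous. We write $g\prec\tilde g$ if $\inf(\tilde g-g)>0$.

\begin{Theorem}\label{T1}
Assume that $\sigma$ does not depend on $x$, and let $g\prec\tilde g$. Then
\[\ou^g_\e\le\uu^{\tilde g}_\e,\qquad \e\in(0,1].\]
Moreover, for $0<T_0<T$ and $R>0$ there is $n_0$, independent of $\e$, such that $u^g_{\e,n}<u^{\tilde g}_{\e,m}$ on $[T_0,T]\times\{|x|\le R\}$ for all $n,m\ge n_0$.
\end{Theorem}

We turn to the limiting equation. We complete \eqref{ham} by setting $\cH(x,p;k,k)=\ip{b(x,k)}p$ and $\cH(x,0;k,l)=0$. With any $\phi\in C^1(\R)$, $\beta,\delta>0$ and $y\in H$ we associate the \emph{test function}
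\[\varphi(t,x)=\phi(t)+\beta|x-y|_{-1}^2+\delta|x|^2,\qquad \cD\varphi(t,x):=\phi'(t)-2\beta\ip{ABx}{x-y}.\]
Thus $\cD\varphi$ is $\partial_t\varphi-\ip{Ax}{D\varphi}$ with the non-negative term $-2\delta\ip{Ax}x$ omitted, as in \cite{CL}. We say that $\varphi$ is \emph{minimal on a set $F$ at} $(t,x)\in F$ if this point minimizes $\varphi$ on $F\cap(J\times H)$, for some open interval $J\ni t$.

\begin{Definition}\label{def}
Let $u:(0,\infty)\times H\to\R$ be bounded.
\begin{enumerate}
\item $u$ is a \emph{subsolution} of \eqref{lim} with datum $g$ if it is weakly sequentially upper semicontinuous, $\limsup_{t\to0}\sup_x\,(u(t,x)-g(e^{tA}x))\le0$, and
\[\cD\varphi(t,x)\le\cH\big(x,D\varphi(t,x);k,u(t,x)\big)\]
whenever $k\in\R$ and a test function $\varphi$ is minimal on $\{u\ge k\}$ at $(t,x)$.
\item $u$ is a \emph{supersolution} with datum $g$ if it is weakly sequentially lower semicontinuous, $\liminf_{t\to0}\inf_x\,(u(t,x)-g(e^{tA}x))\ge0$, and
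\[\cD\varphi(t,x)\le\cH\big(x,D\varphi(t,x);u(t,x),l\big)\]
whenever $l\in\R$ and a test function $\varphi$ is minimal on $\{u\le l\}$ at $(t,x)$.
\end{enumerate}
A \emph{solution} is a pair $\uu\le\ou$, where $\uu$ is a supersolution and $\ou$ is a subsolution with datum $g$.
\end{Definition}

\begin{Theorem}\label{T2}
For every $g\in C_b(H)$, the pair $(\uu^g_0,\ou^g_0)$ is a solution of \eqref{lim}. If $g\prec\tilde g$, every subsolution with datum $g$ lies strictly below every supersolution with datum $\tilde g$. In particular, $\ou^g_0\le\uu^{\tilde g}_0$.
\end{Theorem}

\begin{Remark}
Let $H=\R^d$, and suppose that a piecewise continuous solution jumps across a smooth hypersurface $\{\varphi=0\}$, from $v_-$ on the side $\varphi<0$ to $v_+>v_-$. Test functions with large Hessian and small $\delta$ give
\[\cH(x,D\varphi;v_-,v)\le\partial_t\varphi-\ip{Ax}{D\varphi}\le\cH(x,D\varphi;v,v_+),\qquad v\in(v_-,v_+).\]
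These are weighted Oleinik conditions, and they contain the jump law stated in the introduction.

For example, let $d=2$, $A=0$, $b=ve_1$ and $a=\operatorname{diag}(1,a_2(v))$ on the range of $g$, with $a_2$ strictly monotone. For $k<l$, the ratio $\cH/p_1$ equals $(k+l)/2$ at $p=e_1$ and has a different limit as $p\to e_2$. So $\cH$ is not linear in $p$, and no conservation law $\partial_tF_0(u)=\operatorname{div}F(u)$ has this jump condition.
\end{Remark}

The two comparison results yield well-posedness. We define
\[u^{g,+}_\e=\inf_{\eta>0}\ou^{g+\eta}_\e,\qquad u^{g,-}_\e=\sup_{\eta>0}\uu^{g-\eta}_\e,\qquad \cS_\e(g)=\{u^{g,-}_\e\ne u^{g,+}_\e\}.\]
We call $\cS_\e(g)$ the \emph{shock set}. Outside it, we write $u^g_\e$ for the common value of $u^{g,\pm}_\e$.

\begin{Theorem}\label{T3}
Let $\e=0$, or let $\e\in(0,1]$ and assume that $\sigma$ does not depend on $x$. Then the following holds for every $g\in C_b(H)$.
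\begin{enumerate}
\item Outside $\cS_\e(g)$ we have $\uu^g_\e=\ou^g_\e=u^g_\e$, so that the whole family of approximations converges there. Moreover, $u^{g_j,\pm}_\e\to u^g_\e$ there, whenever $\|g_j-g\|_0\to0$.
\item If $\e=0$, every solution of \eqref{lim} coincides with $u^g_0$ outside $\cS_0(g)$.
\item Let $\nu$ be a $\sigma$-finite Borel measure on $(0,\infty)\times H$. For all but countably many $c\in\R$, the set $\cS_\e(g+c)$ is meagre and $\nu$-null.
\end{enumerate}
\end{Theorem}

Finally, we come to the stochastic PDE. A \emph{weak solution} of \eqref{spde} is a stochastic basis, carrying a cylindrical Wiener process $W$ and a continuous adapted process $X$, such that \eqref{spde} holds in mild form. The martingale $Y$ is taken to be c\`adl\`ag. We call the solution \emph{admissible} if, almost surely,
\begin{equation}\label{adm}
\uu^g_\e(t-s,X(s))\le Y(s)\le\ou^g_\e(t-s,X(s)),\qquad s\in[0,t).
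\end{equation}

\begin{Theorem}\label{T4}
For all $g\in C_b(H)$, $\e\in(0,1]$, $t>0$ and $x\in H$, problem \eqref{spde} has an admissible weak solution.
\end{Theorem}

Let $X_\e$ be any admissible solution. By Theorem \ref{T3}, we have $\E g(X_\e(t))\to u^g_0(t,x)$ if $(t,x)\notin\cS_0(g)$. When $\sigma=\sigma(v)$, we also have $\E g(X_\e(t))=u^g_\e(t,x)$ outside $\cS_\e(g)$.

We call $f\in C([0,t];H)$ \emph{regular} if $(t-s,f(s))\notin\cS_0(g)$ for almost every $s$. By Theorem \ref{T3}, any given path is regular for all but countably many translates $g+c$. For a regular path we put $v_f(s)=u^g_0(t-s,f(s))$ and
\[I_{t,x}(f)=\frac12\inf\Big\{\int_0^t|\theta(s)|^2ds\ :\ f'=Af+b(f,v_f)+\sigma(f,v_f)\theta,\quad f(0)=x\Big\},\]
where the equation is understood in mild form.

\begin{Theorem}\label{T5}
Any family $\{X_\e\}$ of admissible solutions is exponentially tight in $C([0,t];H)$. For every regular $f$,
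\[\lim_{r\to0}\liminf_{\e\to0}\e\log\PP\big(\sup_{[0,t]}|X_\e-f|<r\big)=\lim_{r\to0}\limsup_{\e\to0}\e\log\PP\big(\sup_{[0,t]}|X_\e-f|<r\big)=-I_{t,x}(f).\]
If $\cS_0(g)$ does not meet $(0,t)\times H$, the family satisfies a large deviation principle with good action functional $I_{t,x}$.
\end{Theorem}

The last condition holds for all $t$ when $b=b(x)$, and $I_{t,x}$ is then the functional found in \cite{CGT1}. See Remark \ref{noshock}.

\section{The Galerkin problems and the stochastic PDE}

Write $u=u^g_{\e,n}$ and fix $(t,x)$. Consider the equation
\begin{equation}\label{gal}
dX_n=[AX_n+P_nb(X_n,Y_n)]\,ds+\sqrt\e\,P_n\sigma(X_n,Y_n)\,dW_s,\qquad Y_n(s)=u(t-s,X_n(s)),
\end{equation}
with $X_n(0)=P_nx$. Its nonlinear coefficients are bounded, and locally Lipschitz for $s<t$, so it has a continuous solution on $[0,t]$. By It\^o's formula $Y_n$ is a bounded martingale, with $Y_n(t)=g(X_n(t))$. In particular $|u|\le\|g\|_0$.

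\begin{Lemma}\label{step}
There is a modulus of continuity $\omega$, independent of $\e$ and $n$, such that
\begin{equation}\label{init}
|u(t,x)-g(e^{tA}P_nx)|\le\omega(t).
\end{equation}
There are also $c,\tau_0>0$, independent of $\e$ and $n$, with the following property. For every $(t,x)$ and $0<\tau<\tau_0\wedge t$, there exist $h_\pm\in H_n$ with $|h_\pm|\le1$ and $|h_\pm|_{-1}\le\tau^{2/5}$, such that
\[u(t-\tau,e^{\tau A}x+h_-)-c\tau^{13}\le u(t,x)\le u(t-\tau,e^{\tau A}x+h_+)+c\tau^{13}.\]
\end{Lemma}

\begin{proof}
We have $u(t,x)=\E\,u(t-\tau,e^{\tau A}x+\xi)$, where $\xi=X_n(\tau)-e^{\tau A}P_nx$. As $b$ is bounded, $\xi$ satisfies the moment bounds of Lemma \ref{conv}. Taking $\tau=t$ and using the uniform continuity of $g$, we obtain \eqref{init}.

Taking $q$ large, we see that the event $\{|\xi|\le1,\ |\xi|_{-1}\le\tau^{2/5}\}$ has probability at least $1-c\tau^{13}$. Conditioning on it changes the expectation by at most $c\tau^{13}$, and the second assertion follows.
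\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The map $\phi\mapsto\int_0^\cdot e^{(\cdot-r)A}\phi(r)\,dr$ is compact from $L^2(0,t;H)$ to $C([0,t];H)$. Together with Lemma \ref{conv}, this shows that $\{X_n\}$ is tight in $C([0,t];H)$. Since $Y_n$ is a martingale,
\[\E\int_0^{t-r}|Y_n(s+r)-Y_n(s)|^2ds\le r\|g\|_0^2.\]
Thus $\{Y_n\}$ is bounded in $L^2(\Omega;W^{1/4,2}(0,t))$, and hence tight in $L^2(0,t)$. We regard $W$ as a continuous process in the completion of $H$ for $|\cdot|_{-1}$. By the Skorokhod theorem, along a subsequence, copies of $(X_n,Y_n,W)$ converge almost surely to a triple $(X,Y',W)$.

Let $\{\mathcal F_s\}$ be the usual augmentation of the filtration generated by $X$, $W$ and $\int_0^\cdot Y'dr$. Let $\Xi$ be a bounded continuous functional of these paths up to time $s$. The independence of the later increments of $W$ from $\Xi$ passes to the limit, so $W$ is an $\{\mathcal F_s\}$-Wiener process. The identity
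\[\E\Big[\Xi\int_s^{s'}\big(g(X(t))-Y'(r)\big)dr\Big]=0,\qquad s<s'\le t,\]
passes to the limit as well. Put $Y(s)=\E(g(X(t))|\mathcal F_s)$. Then $\int_0^\cdot(Y-Y')\,dr$ is a continuous martingale of finite variation, so $Y=Y'$ almost everywhere.

For each $i$, we have $\sigma^\star(X_n,Y_n)e_i\to\sigma^\star(X,Y)e_i$ and $b(X_n,Y_n)\to b(X,Y)$ in $L^2(0,t;H)$, almost surely. The corresponding stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}. We can thus pass to the limit in each coordinate of \eqref{gal}, which gives \eqref{spde}.

Along a further subsequence $Y_n\to Y$ almost everywhere, so \eqref{adm} holds for almost every $s$. It extends to every $s<t$ by the right continuity of $Y$ and the semicontinuity of $\ou^g_\e$ and $\uu^g_\e$.
\end{proof}

\begin{Remark}
The Galerkin solutions converge to any sufficiently regular classical solution. Let $a$ be Lipschitz in $v$ in the operator norm, and let $w$ be a bounded classical solution of \eqref{pde}, of class $C^{1,2}$ on each $H_n$. Assume that $Dw(s,\cdot)$ and $D^2w(s,\cdot)$ are continuous with values in $H$ and in the trace class $\mathcal L_1(H)$, with norms bounded by some $\kappa(s)$, where $\kappa\in L^1(0,t)$.

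The process $w(t-s,X_n(s))-Y_n(s)$ vanishes at $s=t$. By It\^o's formula, its drift is bounded by
\[c\,\kappa(t-s)\,|w-Y_n|+c\,\|D^2w-P_nD^2wP_n\|_{\mathcal L_1(H)}+c\,|Dw-P_nDw|.\]
The last two terms tend to zero in $L^1(\Omega\times(0,t))$, by tightness and dominated convergence. Gronwall's lemma gives $u^g_{\e,n}(t,x)\to w(t,x)$.
\end{Remark}

\section{The quasi-linear problem for a fixed noise intensity}

In this section $\sigma=\sigma(v)$. Theorem \ref{T1} is a consequence of the following estimate, which is uniform in the dimension and in $\e$.

\begin{Proposition}\label{avoid}
Let $g\prec\tilde g$ and $0<T_0<T$. There are $\rho>0$ and $\mu_0\ge1$ with the following property. Let $\e\in(0,1]$, $\mu\ge\mu_0$, and $\alpha_i\ge\mu$ for all $i>n\wedge m$. Then $u^g_{\e,n}(t,x)<u^{\tilde g}_{\e,m}(s,y)$ whenever $t,s\in[T_0,T]$ and
\begin{equation}\label{close}
|x-y|_{-1}^4+V_\mu(x)+V_\mu(y)+\mu(t-s)^2\le\rho.
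\end{equation}
\end{Proposition}

\begin{proof}
Write $u=u^g_{\e,n}$, $\tilde u=u^{\tilde g}_{\e,m}$, $N=n\vee m$ and $\eta=\inf(\tilde g-g)$. Projecting $x$ and $y$ onto $H_N$ preserves \eqref{close} and the values of $u$ and $\tilde u$, so we work in $H_N$.

Fix a smooth non-decreasing $\chi$ on $[0,\infty)$, with $\chi(r)=r^2$ on $[0,9]$, which is constant for large $r$. Then $z\mapsto\chi(|z|_{-1}^2)$ has bounded first and second derivatives for the norm $|\cdot|_{-1}$. Define
\begin{gather*}
\psi(t,x,s,y)=\chi(|x-y|_{-1}^2)+V_\mu(x)+V_\mu(y)+\mu(t-s)^2,\\
F(t,x,s,y)=u(t,x)-\tilde u(s,y)+\mu^{-1}(e^{-t}+e^{-s}).
\end{gather*}
Let $K=4+20L^2$. Choose $t_0<T_0$ so that the error in \eqref{init} is at most $\eta/4$ on $[0,3t_0]$, for both data. Set
\[\cC=\{(t,x,s,y):\ t,s\ge t_0,\ x,y\in H_N,\ F\ge0\}.\]
We choose $\rho$ in Step 1. Afterwards, constants may depend on $\rho$ but not on $\mu,\e,n,m$. We write $o(1)$ for quantities that vanish as $\mu\to\infty$, uniformly in $\e,n,m$.

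\medskip
\emph{Step 1. A contact point.} Suppose that the assertion fails. Then $e^{Kt}(\psi+\rho)$ attains its minimum on $\cC$, and this minimum is at most $2\rho e^{KT}$. From now on $(t,x,s,y)$ is a minimum point and $z=x-y$. For small $\rho$ we have there
\[\psi\le2\rho e^{KT}\le1\wedge t_0^2,\qquad t,s\le T+2.\]
Put $\gamma=K(\psi(t,x,s,y)+\rho)$. At any other point of $\cC$, with time $t'$ and value $\psi'$,
\[\psi'+\rho\ge e^{K(t-t')}(\psi+\rho)\ge\psi+\rho+\gamma(t-t').\]
Hence our point also minimizes $\Psi:=\psi+\gamma t$ on $\cC$.

We claim that $t,s>2t_0$. Otherwise both are at most $3t_0$. By \eqref{V}, \eqref{tail} and \eqref{smooth}, we have $|e^{tA}P_nx-e^{sA}P_my|\le c(t_0)\psi^{1/4}$. We fix $\rho$ so small that the values of $g$ at these two points differ by at most $\eta/4$. Then \eqref{init} gives $F\le-\eta/4+2/\mu$, which is negative for large $\mu$. This proves the claim.

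At the minimum point we set
\begin{gather*}
p_0=4|z|_{-1}^2Bz,\qquad p=D_x\Psi=p_0+2R_\mu x,\qquad q=-D_y\Psi=p_0-2R_\mu y,\\
\ell=\partial_t\Psi-\ip{Ax}p,\qquad\tilde\ell=\partial_s\Psi+\ip{Ay}q,\qquad \cE=|z|_{-1}^2|z|^2+E_\mu(x)+E_\mu(y).
\end{gather*}
By \eqref{V},
\begin{equation}\label{tilt}
|p-p_0|+|q-p_0|\le4\mu^{-1/2},\qquad |q|_1\le6.
\end{equation}
Since $AB=B-I$, we also have
\begin{equation}\label{sum}
\begin{aligned}
\ell+\tilde\ell&=\gamma+4|z|_{-1}^2\big(|z|^2-|z|_{-1}^2\big)+2E_\mu(x)+2E_\mu(y)\\
&\ge K\rho+20L^2|z|_{-1}^4+2\cE.
\end{aligned}
\end{equation}

\medskip
\emph{Step 2. Moving backward inside $\cC$.} Let $\tau\le\mu^{-1/11}$. For large $\mu$ we have $\tau<t_0\wedge\tau_0$ and $c\tau^{13}\le\mu^{-1}e^{-T-2}\tau$. By Lemma \ref{step}, there are $h,\tilde h\in H_N$ such that each of the replacements
\[(t,x)\mapsto(t-\tau,e^{\tau A}x+h),\qquad(s,y)\mapsto(s-\tau,e^{\tau A}y+\tilde h)\]
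does not decrease $F$. Here $|h|,|\tilde h|\le1$ and $|h|_{-1},|\tilde h|_{-1}\le\tau^{2/5}$. After one or both replacements we are still in $\cC$, so $\Psi$ has not decreased. Moreover, $V_\mu(h)\le1/\mu$ gives
\begin{equation}\label{Vmove}
V_\mu(e^{\tau A}x+h)\le V_\mu(x)+3\mu^{-1/2},
\end{equation}
and the same holds for $y$.

\medskip
\emph{Step 3. We have $|p_0|\ge c^{-1}\mu^{-1/10}$.} Make both replacements, with $\tau=\mu^{-1/11}$, and put $\zeta=|e^{\tau A}z|_{-1}\le|z|_{-1}$. We obtain
\[K\rho\,\tau\le(\zeta+2\tau^{2/5})^4-\zeta^4+6\mu^{-1/2}\le c\,\zeta^3\tau^{2/5}+c\,\tau^{8/5}+6\mu^{-1/2}.\]
For large $\mu$ this forces $\zeta^3\ge c^{-1}\tau^{3/5}$. By \eqref{smooth}, $|p_0|\ge4\tau^{1/2}\zeta^3\ge c^{-1}\tau^{11/10}$.

\medskip
\emph{Step 4. We have $|\tilde\ell|\le c\mu^{3/8}(1+\cE)$.} Make only the first replacement, with $\tau=\mu^{-5/8}$, and put $d=e^{\tau A}x-x$. Taylor's formula and \eqref{Vmove} give
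\[0\le-\tau\,\partial_t\Psi+\mu\tau^2+\ip{p_0}d+c|d|_{-1}^2+c\tau^{2/5}.\]
Since $\tau\mu\ge1$ and $|z|_{-1}\le1$, the bounds \eqref{flow} yield
\[|d|_{-1}^2\le2\tau^2\mu\,\cE,\qquad|\ip{p_0}{d-\tau Ax}|\le4\cE^{1/2}(2\tau^3\mu\,\cE)^{1/2}\le6\tau^2\mu\,\cE.\]
Dividing by $\tau$, we find
\[\ell=\partial_t\Psi-\ip{Ax}{p_0}+2E_\mu(x)\le c\tau^{-3/5}+c\tau\mu(1+\cE)\le c\mu^{3/8}(1+\cE).\]
The second replacement gives the same upper bound for $\tilde\ell$. The lower bound follows from $\tilde\ell\ge-\ell$, which is part of \eqref{sum}.

\medskip
\emph{Step 5. Matching the normal variances.} By Step 3 and \eqref{tilt}, $p$ and $q$ are non-zero for large $\mu$. Thus $\{\Psi<\min_\cC\Psi\}$ has a smooth boundary near our point, and $F<0$ in this set. It follows that, at our point, $F=0$ and $\nabla F=\lambda\nabla\Psi$ for some $\lambda\ge0$. Differentiating twice along spatial curves in the boundary, we get
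\begin{equation}\label{second}
\ip{D^2u\,\xi}\xi-\ip{D^2\tilde u\,\tilde\xi}{\tilde\xi}\le\lambda\big(c|\xi-\tilde\xi|_{-1}^2+2V_\mu(\xi)+2V_\mu(\tilde\xi)\big)
\end{equation}
for all $\xi,\tilde\xi\in H_N$ with $\ip p\xi=\ip q{\tilde\xi}$.

Let $v=u(t,x)$ and $\tilde v=\tilde u(s,y)$, so that $|v-\tilde v|\le2/\mu$. Write $\sigma=\sigma(v)$ and $\tilde\sigma=\sigma(\tilde v)$. By Hypothesis \ref{H2}, \eqref{tilt} and Step 3,
\[|\sigma^\star p-\tilde\sigma^\star q|\le c\mu^{-1/2}\le c\mu^{-2/5}|\tilde\sigma^\star q|.\]
Composing a plane rotation with a dilation, we find $O\in\mathcal L(H)$ and $\theta>0$ such that
\[O^\star\tilde\sigma^\star q=\sigma^\star p,\qquad OO^\star=\theta I,\qquad\|O-I\|+|\theta-1|\le c\mu^{-2/5}.\]
The vectors $\xi_i=P_N\sigma e_i$ and $\tilde\xi_i=P_N\tilde\sigma Oe_i$ can then be used in \eqref{second}. By Hypothesis \ref{H2},
\[\sum_i|\xi_i-\tilde\xi_i|_{-1}^2\le\sum_i\frac{|(\sigma-\tilde\sigma O)^\star e_i|^2}{1+\alpha_i}\le c\sum_i\Big(\frac1{\mu^2}\wedge\frac1{1+\alpha_i}\Big)+c\mu^{-4/5}=o(1).\]
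Also $\sum_i(V_\mu(\xi_i)+V_\mu(\tilde\xi_i))\le c\Tr R_\mu=o(1)$. Summing \eqref{second} over $i$, we obtain
\begin{equation}\label{trace}
\frac\e2\Tr[a(v)D^2u]-\theta\,\frac\e2\Tr[a(\tilde v)D^2\tilde u]\le\lambda\,o(1).
\end{equation}

\medskip
\emph{Conclusion.} Let $b=b(P_nx,v)$ and $\tilde b=b(P_my,\tilde v)$. The equations for $u$ and $\tilde u$, together with $\nabla F=\lambda\nabla\Psi$, give
\[\frac\e2\Tr[a(v)D^2u]=\frac{e^{-t}}\mu+\lambda\big(\ell-\ip bp\big),\qquad-\frac\e2\Tr[a(\tilde v)D^2\tilde u]=\frac{e^{-s}}\mu+\lambda\big(\tilde\ell+\ip{\tilde b}q\big).\]
Inserting these in \eqref{trace}, we see that $\lambda>0$ and that
\[\ell-\ip bp+\theta\big(\tilde\ell+\ip{\tilde b}q\big)\le o(1).\]
By Step 4, $|\theta-1|\,|\tilde\ell|\le c\mu^{-1/40}(1+\cE)$. Using \eqref{tilt}, we get
\[\ell+\tilde\ell\le\ip{b-\tilde b}{p_0}+o(1)(1+\cE).\]
Finally, \eqref{tail} and $|p_0|\le4|z|_{-1}^3$ give
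\[\ip{b-\tilde b}{p_0}\le4L|z|_{-1}^2\sqrt{5\cE}+o(1)\le\cE+20L^2|z|_{-1}^4+o(1).\]
In view of \eqref{sum}, we arrive at $K\rho+\cE\le o(1)(1+\cE)$. This is false for large $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mu>\mu_0\vee(2R^2/\rho)$. For $|x|\le R$ we have $2V_\mu(x)<\rho$. So Proposition \ref{avoid}, with $(s,y)=(t,x)$, gives the second assertion.

For this $\mu$, the left side of \eqref{close} is continuous for the norm $|\cdot|_{-1}$. Hence \eqref{close} holds for any two points close enough, in this norm, to a given point of $(T_0,T)\times\{|x|\le R\}$. Taking the upper and lower limits, we obtain the first assertion.
\end{proof}

\section{The small noise limit}

We return to a general $\sigma(x,v)$. Theorem \ref{T2} is the combination of the next two propositions.

\subsection{Identification of the limit}

\begin{Proposition}
The function $\ou^g_0$ is a subsolution of \eqref{lim}, and $\uu^g_0$ is a supersolution, with datum $g$.
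\end{Proposition}

\begin{proof}
The change $u\mapsto-u$ exchanges the two assertions, so we consider $\ou=\ou^g_0$. It is weakly sequentially upper semicontinuous, because $B$ is compact. The initial condition follows from \eqref{init} and \eqref{smooth}.

Let $\varphi$ be minimal on $\{\ou\ge k\}$ at $(\bar t,\bar x)$, and let $J\subset(0,\infty)$ be a small compact interval centered at $\bar t$. Adding $(t-\bar t)^2+|x-\bar x|_{-1}^2$ to $\varphi$, we may assume that the minimum point is unique. Put
\begin{gather*}
l=\ou(\bar t,\bar x),\qquad p=D\varphi(\bar t,\bar x),\qquad \ell=\cD\varphi(\bar t,\bar x),\\
\mathfrak b(v)=\ip{b(\bar x,v)}p,\qquad\mathfrak a(v)=|\sigma^\star(\bar x,v)p|^2.
\end{gather*}
Suppose, by contradiction, that $\ell>\cH(\bar x,p;k,l)$.

\medskip
\emph{Step 1. A travelling wave.} We claim that there are $k'\in[k,l]$ and $G\in C^1([k',\infty))$, with $G(k')=0$ and $G>0$ on $(k',\infty)$, such that
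\begin{equation}\label{wave}
\mathfrak b(v)+\tfrac12\mathfrak a(v)G'(v)<\ell,\qquad v\in[k',l].
\end{equation}
If $k=l$ or $p=0$, take $k'=k$ and $G(v)=c(v-k)$, with $c>0$ small. Otherwise, pick $\ell'$ strictly between $\cH(\bar x,p;k,l)$ and $\ell$, and let
\[G_0(v)=2\int_k^v\frac{\ell'-\mathfrak b(r)}{\mathfrak a(r)}\,dr.\]
By \eqref{ham}, $G_0(l)>G_0(k)$. So the largest minimum point $k'$ of $G_0$ on $[k,l]$ is less than $l$. We take $G=G_0-G_0(k')$ on $[k',l]$, and extend it as a positive $C^1$ function. This proves the claim.

Let $\Theta$ be a primitive of $1/G$ on $(k',\infty)$. Then $\Theta(v)\to-\infty$ as $v\downarrow k'$, and we set $\Theta=-\infty$ on $(-\infty,k']$.

\medskip
\emph{Step 2. Touching the approximations.} Choose $\e_j\to0$, $n_j\to\infty$, $\bar t_j\to\bar t$ and $\bar x_j\in H_{n_j}$, with $|\bar x_j-\bar x|_{-1}\to0$, such that $u_j=u^g_{\e_j,n_j}$ satisfies $u_j(\bar t_j,\bar x_j)\to l$. Choose $\mu_j\to\infty$ and $l_j\downarrow l$, with $l_j>l$, so slowly that
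\[\e_j\mu_j\to0,\qquad\mu_j|\bar x_j-\bar x|_{-1}^2\to0,\qquad\e_j\Theta(l_j)\to0.\]
Put $d_j=l_j-u_j(\bar t_j,\bar x_j)$, so that $d_j\to0$. Let $\varphi_j$ be obtained from $\varphi$ by replacing $|x|^2$ with $N_j(x)=\mu_jV_{\mu_j}(x)$. By \eqref{V}, $\varphi_j(\bar t_j,\bar x_j)\to\varphi(\bar t,\bar x)$.

The function $\varphi_j-\e_j\Theta(u_j+d_j)$ is lower semicontinuous and coercive on $J\times H_{n_j}$. Let $(t_j,x_j)$ be a minimum point and put $v_j=u_j(t_j,x_j)$. Since $\Theta(u_j+d_j)$ is uniformly bounded above, comparison with $(\bar t_j,\bar x_j)$ gives
\[v_j+d_j>k',\qquad\limsup_j\varphi_j(t_j,x_j)\le\varphi(\bar t,\bar x).\]
In particular, $N_j(x_j)$ is bounded. Along a subsequence, $t_j\to t^*$, $v_j\to v\ge k'$, and the coordinates of $x_j$ converge. By Fatou's lemma, their limits define $x^*\in H$ with $|x^*|^2\le\liminf N_j(x_j)$. Moreover, $|x_j-x^*|_{-1}\to0$, because
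\[|x_j-P_ix_j|_{-1}^2\le\big((1+\alpha_{i+1})^{-1}+\mu_j^{-1}\big)N_j(x_j).\]
Thus $\ou(t^*,x^*)\ge v\ge k$ and $\varphi(t^*,x^*)\le\varphi(\bar t,\bar x)$. As the minimum point is unique, we conclude that
\[(t^*,x^*)=(\bar t,\bar x),\qquad N_j(x_j)\to|\bar x|^2,\qquad v\in[k',l].\]

\medskip
\emph{Step 3. Passing to the limit.} Let $p_j=2\beta P_{n_j}B(x_j-y)+2\delta\mu_jR_{\mu_j}x_j$ be the gradient of $\varphi_j$ in $H_{n_j}$. It is bounded, by \eqref{V}. At $(t_j,x_j)$, with $G$ and $G'$ evaluated at $v_j+d_j$, we have
\[\partial_tu_j=\frac G{\e_j}\partial_t\varphi_j,\qquad Du_j=\frac G{\e_j}p_j,\qquad D^2u_j\le\frac G{\e_j}D^2\varphi_j+\frac{GG'}{\e_j^2}\,p_j\otimes p_j.\]
We insert these relations in \eqref{pde} and divide by $G/\e_j>0$. Since $D^2\varphi_j\ge0$ has trace at most $c\mu_j$, we obtain
\begin{equation}\label{ineq}
\cD\varphi(t_j,x_j)+2\delta\mu_jE_{\mu_j}(x_j)\le\ip{b(x_j,v_j)}{p_j}+\tfrac12G'(v_j+d_j)\,|\sigma^\star(x_j,v_j)p_j|^2+c\,\e_j\mu_j.
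\end{equation}
The right side is bounded. The term $\cD\varphi(t_j,x_j)$ is bounded below, because $0\le-AB\le I$. Hence $E_{\mu_j}(x_j)\to0$.

By the identity in \eqref{V}, it follows that $|x_j|\to|\bar x|$. Therefore $x_j\to\bar x$ and $p_j\to p$ strongly in $H$. Letting $j\to\infty$ in \eqref{ineq}, we get $\ell\le\mathfrak b(v)+\frac12\mathfrak a(v)G'(v)$. This contradicts \eqref{wave}.
\end{proof}

\subsection{The comparison principle}
The function $\cH$ is odd in $p$. Uniformly in $k\le l$, it satisfies
\begin{equation}\label{Hlip}
\begin{aligned}
|\cH(x,p;k,l)-\cH(x,q;k,l)|&\le c_0|p-q|,\\
|\cH(x,p;k,l)-\cH(y,p;k,l)|&\le c_0|x-y|\,|p|_1.
\end{aligned}
\end{equation}
Indeed, $\cH$ is homogeneous of degree one in $p$ and bounded on the unit sphere, so it suffices to consider unit vectors. For these, the weight $|\sigma^\star(x,v)p|^{-2}$ lies in $[\Lambda^{-2},\Lambda^2]$. It is Lipschitz in $p$, and it is Lipschitz in $x$ with constant $c|p|_1$.

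\begin{Proposition}
Let $u$ be a subsolution with datum $g$ and let $\tilde u$ be a supersolution with datum $\tilde g$. If $g\prec\tilde g$, then $u<\tilde u$.
\end{Proposition}

\begin{proof}
Suppose that $u(T,\hat x)\ge\tilde u(T,\hat x)$. Let $\eta=\inf(\tilde g-g)$ and $K=2+c_0^2$. Choose $t_0<T$ so that
\[u(t,x)\le g(e^{tA}x)+\eta/4,\qquad\tilde u(t,x)\ge\tilde g(e^{tA}x)-\eta/4,\qquad t\le3t_0,\quad x\in H.\]
For $\delta\in(0,1)$ define
\begin{gather*}
\psi=|x-y|_{-1}^2+\delta(|x|^2+|y|^2)+\delta^{-1}(t-s)^2,\\
\cC=\{(t,x,s,y):\ t,s\ge t_0,\ u(t,x)\ge\tilde u(s,y)\}.
\end{gather*}
The set $\cC$ is weakly sequentially closed. For $\rho>0$, the function $e^{Kt}(\psi+\rho)$ is coercive and weakly sequentially lower semicontinuous. So it has a minimum point $(t,x,s,y)$ on $\cC$. If $2\delta|\hat x|^2\le\rho$, we have $\psi\le2\rho e^{KT}$ at this point.

Notice that $|t-s|\le\psi^{1/2}$ and $|t-s|\,|y|\le\psi$. As in Step 1 of the proof of Proposition \ref{avoid}, \eqref{smooth} allows us to fix $\rho$, independently of $\delta$, so that $\psi\le1$ and $t,s>2t_0$. As in that step, the point also minimizes $\Psi=\psi+\gamma t$ on $\cC$, where $\gamma=K(\psi(t,x,s,y)+\rho)$.

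Put $k=\tilde u(s,y)$, $l=u(t,x)$ and $z=x-y$, so that $k\le l$. The test function $\Psi(\cdot,\cdot,s,y)$ is minimal on $\{u\ge k\}$ at $(t,x)$. The test function $\Psi(t,x,\cdot,\cdot)$ is minimal on $\{\tilde u\le l\}$ at $(s,y)$. The two inequalities of Definition \ref{def} therefore involve the same interval $[k,l]$. Adding them and using \eqref{Hlip}, we get
\begin{align*}
\gamma+2|z|^2-2|z|_{-1}^2&\le\cH(x,2Bz+2\delta x;k,l)+\cH(y,-2Bz+2\delta y;k,l)\\
&\le2c_0|z|\,|z|_{-1}+4c_0\sqrt\delta.
\end{align*}
Since $\gamma\ge K\rho+K|z|_{-1}^2$, this gives $K\rho\le4c_0\sqrt\delta$, which is false for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We omit the index $\e$. By Theorems \ref{T1} and \ref{T2}, $g\prec\tilde g$ implies $\ou^g\le\uu^{\tilde g}$. Hence $u^{g,-}\le\uu^g\le\ou^g\le u^{g,+}$. Likewise, if $\|g_j-g\|_0<\eta$, then
\[\uu^{g-\eta}\le u^{g_j,-}\le u^{g_j,+}\le\ou^{g+\eta}.\]
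This proves (1). If $\e=0$, every subsolution with datum $g$ lies below $\uu^{g+\eta}$ for all $\eta>0$, and so below $u^{g,+}$. Every supersolution lies above $u^{g,-}$ for the same reason. This proves (2).

For (3), we may assume that $\nu$ is finite and has an atom at each point of a countable dense set. The function $u^{g,+}$ is upper semicontinuous and $u^{g,-}$ is lower semicontinuous, so we can define $m^\pm(c)=\int u^{g+c,\pm}d\nu$. By comparison,
\[m^-(c)\le m^+(c)\le m^-(c'),\qquad c<c'.\]
The intervals $(m^-(c),m^+(c))$ are pairwise disjoint, so all but countably many of them are empty. For such $c$, the set $\cS(g+c)$ is $\nu$-null, and hence has dense complement. It is the union of the closed sets $\{u^{g+c,+}-u^{g+c,-}\ge1/j\}$, so it is meagre. \qed

\section{The large deviation principle}

\begin{proof}[Proof of Theorem \ref{T5}]
In the mild form of \eqref{spde}, the drift term stays in a fixed compact subset of $C([0,t];H)$. Exponential tightness then follows from Lemma \ref{conv}.

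Let $f$ be regular, and let $\Omega_{\e,r}$ be the event on which \eqref{adm} holds and $\sup_{[0,t]}|X_\e-f|<r$. Take any $\e_j,r_j\to0$ and any sample paths $(X_j,Y_j)$ from $\Omega_{\e_j,r_j}$. By \eqref{adm} and Theorem \ref{T3}, $Y_j(s)\to v_f(s)$ for almost every $s$. Consequently, as $\e,r\to0$,
\begin{equation}\label{unif}
\int_0^t\Phi(s,X_\e(s),Y_\e(s))\,ds\to\int_0^t\Phi(s,f(s),v_f(s))\,ds\qquad\text{uniformly on }\Omega_{\e,r},
\end{equation}
for every measurable $\Phi$ that is continuous in the last two variables and dominated by an integrable function of $s$.

Write $b_f=b(f,v_f)$ and $a_f=a(f,v_f)$. If $f'=Af+\phi$ and $f(0)=x$, for some $\phi\in L^2(0,t;H)$, then
\begin{equation}\label{rate}
I_{t,x}(f)=\frac12\int_0^t\ip{a_f^{-1}(\phi-b_f)}{\phi-b_f}\,ds.
\end{equation}
Otherwise $I_{t,x}(f)=\infty$.

\medskip
\emph{Step 1. The lower bound.} Assume that $I_{t,x}(f)<\infty$ and put
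\[\theta=(\sigma^\star a^{-1})(X_\e,Y_\e)\,\big(\phi-b(X_\e,Y_\e)\big).\]
The integral $\int_0^t|\theta|^2ds$ is bounded by a deterministic constant. By Girsanov's theorem, the process $\tilde W=W-\e^{-1/2}\int_0^\cdot\theta\,ds$ is a cylindrical Wiener process under a probability $\tilde\PP$, and
\[\PP(\Omega_{\e,r})=\tilde\E\Big[1_{\Omega_{\e,r}}\exp\Big(-\frac1{\sqrt\e}\int_0^t\ip\theta{d\tilde W}-\frac1{2\e}\int_0^t|\theta|^2ds\Big)\Big].\]
Under $\tilde\PP$, the process $X_\e-f$ is $\sqrt\e$ times a stochastic convolution as in Lemma \ref{conv}. So $\tilde\PP(\Omega_{\e,r})\to1$ as $\e\to0$. The integral $\int_0^t\ip\theta{d\tilde W}$ is bounded in $L^2(\tilde\PP)$. By \eqref{unif} and \eqref{rate}, $\frac12\int_0^t|\theta|^2ds\to I_{t,x}(f)$ uniformly on $\Omega_{\e,r}$, as $\e,r\to0$. The lower bound follows.

\medskip
\emph{Step 2. The upper bound.} For $\zeta\in C^1([0,t];H_n)$, define
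\[M_\zeta(f)=\ip{f(t)}{\zeta(t)}-\ip x{\zeta(0)}-\int_0^t\ip f{\zeta'+A\zeta}\,ds.\]
With the coefficients evaluated at $(X_\e,Y_\e)$, we have
\[M_\zeta(X_\e)-\int_0^t\ip b\zeta\,ds=\sqrt\e\int_0^t\ip{\sigma^\star\zeta}{dW}.\]
Hence
\[\E\exp\Big\{\frac1\e\Big(M_\zeta(X_\e)-\int_0^t\Big[\ip b\zeta+\frac12\ip{a\zeta}\zeta\Big]ds\Big)\Big\}=1.\]
Restricting the expectation to $\Omega_{\e,r}$ and using \eqref{unif}, we get
\[\lim_{r\to0}\limsup_{\e\to0}\e\log\PP(\Omega_{\e,r})\le-\sup_{n,\zeta}\Big(M_\zeta(f)-\int_0^t\Big[\ip{b_f}\zeta+\frac12\ip{a_f\zeta}\zeta\Big]ds\Big).\]
If the supremum is infinite, the upper bound holds. If it is finite, the linear functional $\zeta\mapsto M_\zeta(f)$ is bounded for the norm of $L^2(0,t;H)$, and so it is represented by some $\phi$. This means that $f'=Af+\phi$ and $f(0)=x$. The supremum then equals \eqref{rate}.

\medskip
\emph{Conclusion.} If $\cS_0(g)$ does not meet $(0,t)\times H$, every path is regular. The local estimates and exponential tightness then give the large deviation principle, with a good action functional \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.
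\end{proof}

\begin{Remark}\label{noshock}
Let $L_1$ be the Lipschitz constant of $b$ in $v$, and let $Z^{x,v}$ solve $Z'=AZ+b(Z,v)$ with $Z(0)=x$. Consider \eqref{gal} along sequences $\e_j\to0$, $n_j\to\infty$, $t_j\to t$ and $|x_j-x|_{-1}\to0$. Gronwall's lemma and the martingale property of $Y_j$ give
\[\E|X_j(t_j)-Z^{x,v}(t)|\le L_1te^{Lt}\,\E|g(X_j(t_j))-v|+o(1).\]
If $L_1=0$, then $Z^{x,v}=Z^x$ does not depend on $v$. It follows that $\cS_0(g)=\emptyset$ and $u^g_0(t,x)=g(Z^x(t))$, for every $g\in C_b(H)$.

If $g$ is Lipschitz continuous and $L_1te^{Lt}\operatorname{Lip}(g)<1$, take for $v$ the fixed point of the contraction $v\mapsto g(Z^{x,v}(t))$. The same estimate gives $\uu^g_0(t,x)=\ou^g_0(t,x)=v$. This fixed point varies continuously under vertical translations of $g$. So there are no shocks up to time $t$, and the full large deviation principle holds.
\end{Remark}

\end{document}
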